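\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Rank gradient and deficiency]{Rank gradient and deficiency of the
fundamental group of a smooth projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
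Let $X$ be a smooth projective variety in characteristic $p\ge 0$, and let
$\ell\ne p$. We show that the pro-$\ell$ fundamental group of $X$ has positive
rank gradient exactly when it is virtually a surface group of genus at least two.
A similar statement, in terms of the growth of mod $\ell$ cohomology, holds for the
prime to $p$ and the full \'etale fundamental groups. We also determine all prime
to $p$ and all pro-$\ell$ fundamental groups which can be presented with one
relation, or with fewer relations than generators.
\end{abstract}

\maketitle

Arapura \cite{arapura} proved two theorems about the class $\cP(p)$ of prime to $p$
fundamental groups of smooth projective varieties in characteristic $p$. The first
says that, for $p\ne2$, such a group does not map with small kernel onto a
nontrivial coproduct other than the dihedral one. The second says that if
$G\in\cP(p)$ is the completion of a discrete one relator group, then its
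pro-$\ell$ quotient is a surface group for all but finitely many $\ell$. In this
paper both restrictions are replaced by classifications.

In such a coproduct, $\dim H^1(U,\F_\ell)$ grows linearly with the index of the open
normal subgroup $U$. Our first result, theorem~\ref{thm:gradient}, says that this
growth alone forces a fundamental group to be virtually that of a curve of genus
at least two. It holds for all $p$, for quotients with small kernel, and for the
pro-$\ell$, prime to $p$ and full \'etale fundamental groups alike. In particular,
it classifies the pro-$\ell$ fundamental groups of positive rank gradient up to
finite index. Nothing is assumed about $\ell$-adic cohomology. This is the main
difficulty, because there are pro-$\ell$ groups of positive rank gradient all of
whose open subgroups have finite abelianization \cite{osin,sp}, and on these the
parity arguments of \cite{arapura} have no hold.

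The second result, theorem~\ref{thm:1rel}, says that the one relator groups in
$\cP(p)$ are exactly the completions of finite cyclic groups and of the groups
$\langle x_i,y_i\mid([x_1,y_1]\cdots[x_g,y_g])^m\rangle$. Thus the whole group is
determined, there are no exceptional primes, and the relator may be any profinite
word. More generally, the groups of positive deficiency in $\cP(p)$ are exactly
the completed orbifold surface groups of positive genus. The same classification
holds for the pro-$\ell$ fundamental group, for each single $\ell\neq p$.

The models for these statements are theorems on discrete K\"ahler groups, due to
Gromov \cite{gromov}, Arapura, Bressler and Ramachandran \cite{abr}, Green and
Lazarsfeld \cite{gl}, Biswas and Mj \cite{bm}, and Kotschick \cite{kotschick}.
Over $\C$, Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{hlpsv} recover
fibrations over curves from the profinite completion. Also over $\C$, positive
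pro-$\ell$ rank gradient can be handled by Lackenby's theorem \cite{lackenby} that
a finitely presented discrete group with this property is large. His proof needs a
finite $2$-complex, which is not available in characteristic $p$. There the closest
results are the generic vanishing theorems of Weissauer \cite{weissauer} and of
Esnault and Kerz \cite{ek}. These concern $\ell$-adic coefficients and give no
information when the Albanese variety is zero, and we do not use them.

\section{Preliminaries}

Varieties are irreducible and defined over an algebraically closed field $k$ of
characteristic $p\ge0$, and $\pi_1$ is the \'etale fundamental group. We fix a set
of primes $\Sigma$, which may contain $p$, and $\ell$ always denotes a prime in
$\Sigma$ different from $p$. We write $G_\Sigma$ for the maximal pro-$\Sigma$
quotient of a profinite group, or the pro-$\Sigma$ completion of a discrete one, and
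$G_\ell$ when $\Sigma=\{\ell\}$. Let $\cP_\Sigma(k)$ be the class of groups
$\pi_1^\Sigma(X)=\pi_1(X)_\Sigma$ with $X$ smooth and projective. When $\Sigma$
consists of all primes other than $p$, this is $\cP(p)$ \cite[prop 1.1]{arapura}.
These groups are finitely generated \cite[X 2.9]{sga1}, and an open subgroup of
$\pi_1^\Sigma(X)$ is $\pi_1^\Sigma(Y)$ for the corresponding cover $Y\to X$.

Subgroups of profinite groups are closed, homomorphisms are continuous, and
generation is topological. Let $d(G)$ be the least number of generators of $G$, and
$$h^i(G)=\dim H^i(G,\F_\ell),\qquad b(G)=\dim\Hom(G,\Q_\ell).$$
For finitely generated $G$, the \emph{rank gradient} and the \emph{mod $\ell$
gradient} are
$$\RG(G)=\inf_U\frac{d(U)-1}{[G:U]},\qquad
\rho_\ell(G)=\liminf_U\frac{h^1(U)}{[G:U]}.$$
The infimum is over all open subgroups, and the lower limit is over the directed set
of open normal subgroups. So $\rho_\ell(G)>0$ means that there is $\epsilon>0$
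with $h^1(U)\ge\epsilon[G:U]$ for all sufficiently small open normal $U$; this
forces $G$ to be infinite. By Schreier's inequality, $(d(U)-1)/[G:U]$ does not
increase when $U$ shrinks. Hence $\rho_\ell(G)\le\RG(G)$ for infinite $G$, with
equality if $G$ is pro-$\ell$.

The next lemma is well known (compare \cite{ajn}).

\begin{lemma}\label{lemma:normal}
If $\RG(G)>0$, a finitely generated normal subgroup $N\subset G$ is finite or open.
\end{lemma}

\begin{proof}
For $U$ open and normal, put $\alpha=[N:N\cap U]$ and $\beta=[G:NU]$. Then
$[G:U]=\alpha\beta$ and
$d(U)\le d(N\cap U)+d(NU/N)\le \alpha\, d(N)+\beta\, d(G)$.
If $N$ and $G/N$ are infinite, both $\alpha$ and $\beta$ tend to infinity as $U$
shrinks, and so $\RG(G)\le 0$.
\end{proof}

The orbifold surface group $\Gamma(g;m_1,\ldots,m_s)$ is
$$\Big\langle x_1,y_1,\ldots,x_g,y_g,z_1,\ldots,z_s\ \Big|\
\prod[x_i,y_i]\prod z_i,\ z_1^{m_1},\ldots,z_s^{m_s}\Big\rangle .$$
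In forming its pro-$\Sigma$ completion, we may assume that every $m_i$ is greater
than $1$ and is a product of primes in $\Sigma$. If $g\ge1$, there is then a
finite $\Sigma$-quotient $Q$ in which each $z_i$ has order exactly $m_i$. To see this,
send $x_1,y_1$ to the standard generators of the Heisenberg group over $\Z/m_i$,
send $z_i$ to the inverse of their commutator and the other generators to $1$, and
take the product over $i$. The kernel of the map to $Q$ is the fundamental group of a
closed orientable surface whose genus $g'$ satisfies
\begin{equation}\label{eq:hurwitz}
2g'-2=|Q|\Big(2g-2+\sum(1-1/m_i)\Big).
\end{equation}

By a \emph{surface group} we mean the pro-$\Sigma$ or pro-$\ell$ completion of the
fundamental group of a closed orientable surface. Open subgroups of surface groups
are surface groups. In positive genus, the mod $\ell$ cohomology ring of the group is
that of the surface, because classes of positive degree on any cover die on a further
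$\ell$-cover. Restriction to an open subgroup acts on $H^2$ as multiplication by the
index. Therefore a subgroup of infinite index in a pro-$\ell$ surface group has
$h^2=0$, and so is free pro-$\ell$ \cite[I \S4]{serreG}. For a smooth projective
curve $C$ of genus $g$, we have $d(\pi_1(C))\le 2g$, and $\pi_1^\ell(C)$ is the
surface group of genus $g$ \cite[X 2.6, 3.10]{sga1}.

A \emph{fibration} is a morphism $f:Y\to C$ from a smooth projective variety onto a
smooth projective curve with $f_*\OO_Y=\OO_C$. Its geometric generic fibre $F$ is
integral \cite[cor 7.3]{badescu}. So there is a dense open set $C^0\subset C$ over
which all geometric fibres are integral, and with $Y^0=f^{-1}(C^0)$ the sequence
\begin{equation}\label{eq:homotopy}
\pi_1(F)\to\pi_1(Y^0)\to\pi_1(C^0)\to1
\end{equation}
is exact \cite[X 1.4]{sga1}. The map $\pi_1(Y^0)\to\pi_1(Y)$ is onto. Thus the image
$N_f$ of $\pi_1(F)$ in $\pi_1(Y)$ is a normal subgroup, and it is finitely generated
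by \cite[X 2.9]{sga1}.

\begin{lemma}\label{lemma:fibration}
Let $f:Y\to C$ be a fibration over a curve of genus $g$.
\begin{enumerate}
\item[(i)] Let $\phi:\pi_1(Y)\to V$ be a surjection with $\phi(N_f)$ finite. For
every sufficiently small open normal $V'\subset V$, the corresponding cover $Y'$ has
a fibration $Y'\to C'$, with $C'$ finite over $C$, such that $\pi_1(Y')\to V'$
factors through $\pi_1(C')$.
\item[(ii)] If $p\notin\Sigma$, the quotient of $\pi_1^\Sigma(Y)$ by the image of
$N_f$ is $\Gamma(g;m_1,\ldots,m_s)_\Sigma$. Here $m_i$ is the greatest common divisor
of the multiplicities in the fibre over the $i$th point of $C-C^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace $V$ by an open normal subgroup meeting $\phi(N_f)$ trivially, $Y$ by the
corresponding cover, and $f$ by its Stein factorization. Then $\phi(N_f)=1$, and by
\eqref{eq:homotopy} $\phi$ comes from a map $\psi:\pi_1(C^0)\to V$. Choose a smooth
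projective curve $D\subset Y$ dominating $C$. The pullback of $\psi$ to $D$ is
unramified. So for each $c\in C-C^0$, the map $\psi$ kills an open subgroup of the
inertia group $I_c$, and $\psi(I_c)$ is finite.

Suppose that $V'$ meets these finitely many finite groups trivially. Let $C'\to C$ be
the branched cover defined by $\psi^{-1}(V')$. Then $\psi$ induces
$\pi_1(C')\to V'$. Over $C^0$ the cover $Y'$ is $Y\times_CC'$. Its projection to $C'$
extends to all of $Y'$, since $Y'$ is normal and $C'\to C$ is finite. This is the
required fibration.

(ii) By \eqref{eq:homotopy}, the quotient classifies the Galois $\Sigma$-covers of
$C^0$ whose pullback to $Y^0$ extends to an \'etale cover of $Y$. These covers are
tame. By purity and Abhyankar's lemma, the pullback extends exactly when the
ramification index at the $i$th point divides $m_i$ for all $i$. Now use the standard
presentation of $\pi_1^\Sigma(C^0)$ \cite[XIII 2.12]{sga1}.
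\end{proof}

A morphism $a:Y\to B$ to an abelian variety induces $\pi_1(Y)\to T_\ell B$. If the
image is open, we can make this map surjective by lifting $a$ through an \'etale
isogeny. This applies to the Albanese map, because
$H^1(\Alb Y,\Q_\ell)\cong H^1(Y,\Q_\ell)$. The same isomorphism shows that $b(G)$ is
even for $G\in\cP_\Sigma(k)$. The proof of the next proposition uses Pardini's
covering trick \cite{pardini}.

\begin{prop}\label{prop:covering}
Let $a:Y\to B$ be a morphism from a smooth projective variety to an abelian variety
of dimension $q$. Suppose that $\pi_1(Y)\to T_\ell B$ is onto and that
$\dim a(Y)\ge2$. For $m$ a power of $\ell$, let $U_m\subset\pi_1(Y)$ be the preimage
of $mT_\ell B$, which has index $m^{2q}$. Then $d(U_m)=O(m^{2q-2})$.
\end{prop}

\begin{proof}
A general surface cut out on $Y$ by very ample divisors is smooth, has two
dimensional image in $B$, and its fundamental group maps onto $\pi_1(Y)$. So we may
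assume that $Y$ is a surface. The cover $Y_m\to Y$ corresponding to $U_m$ is the
pullback of multiplication by $m$ on $B$. Let $a_m:Y_m\to B$ be the other
projection, and let $L$ be a symmetric very ample divisor on $B$. Then $m^2a_m^*L$ is
linearly equivalent to the pullback of $a^*L$. Hence
$$(a_m^*L)^2=m^{2q-4}(a^*L)^2,\qquad K_{Y_m}\cdot a_m^*L=m^{2q-2}K_Y\cdot a^*L .$$

Let $Z\to Y_m$ be a connected Galois \'etale cover with group $Q$. The image of $Z$
in $B$ has dimension two. By Bertini's irreducibility theorem, which holds in every
characteristic \cite[thm 6.3]{jouanolou}, a general member of $|L|$ has irreducible
preimage in $Z$. Its pullback to $Y_m$ is then a positive multiple of an integral
curve $D$, and the pullback of $Z$ to the normalization $\tilde D$ is connected. Thus
$\pi_1(\tilde D)$ maps onto $Q$, and by adjunction
$$d(Q)\le 2g(\tilde D)\le 2+D^2+K_{Y_m}\cdot D
\le 2+(a_m^*L)^2+|K_{Y_m}\cdot a_m^*L| .$$
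The right side is $O(m^{2q-2})$ and does not depend on $Q$. Finally, $d(U_m)$ is the
supremum of the numbers $d(Q)$.
\end{proof}

\section{Consequences of B\'ezout}

In this section we pass from mod $\ell$ cohomology to $\ell$-adic cohomology. For
discrete groups, the comparison of the two growth rates was studied by Ershov and
L\"uck \cite{el}. We need two auxiliary estimates, and both come from the following
standard form of B\'ezout's inequality (compare \cite{heintz}).

\begin{lemma}\label{lemma:bezout}
Let $Z\subset\A^D$ be a nonempty closed set over an algebraically closed field,
defined by any number of equations of degree at most $e$, where $e\ge1$. Then $Z$ has
at most $e^D$ irreducible components. If $\dim Z=D-c$ and $S$ is a finite subset of
the field with $|S|\ge e$, then $|Z\cap S^D|\le|S|^D(e/|S|)^c$.
\end{lemma}

\begin{proof}
Consider the sum of $\deg(W)e^{\dim W}$ over the components $W$ of a closed set. It
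equals $e^D$ for $\A^D$. By B\'ezout's theorem, it does not increase when we intersect
with a hypersurface of degree at most $e$. So it is at most $e^D$ for $Z$, which gives
the first claim. Slicing by the values of a nonconstant coordinate shows, by induction
on the dimension, that $|W\cap S^D|\le\deg(W)|S|^{\dim W}$. Summing over $W$ gives
$|Z\cap S^D|\le e^D(|S|/e)^{D-c}$.
\end{proof}

Over $\C$, the next bound follows from a finite presentation of the topological
fundamental group. A finite pro-$\ell$ presentation gives no such bound
\cite{nikolov}, so we argue geometrically. Bounds of other shapes can be found in
\cite{kweon,gu}; what matters here is that the exponent is linear in the degree.

\begin{prop}\label{prop:torsion}
For a smooth projective variety $X$, there is a constant $c_X$ with the following
property. For every connected \'etale cover $Y\to X$ of degree $\nu$, the torsion
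subgroups of $\NS(Y)$ and of $\pi_1^\ell(Y)^{ab}$ have order at most $2^{c_X\nu}$.
\end{prop}

\begin{proof}
Kummer theory identifies $\Hom(\pi_1(Y),\Q_\ell/\Z_\ell)$ with the $\ell$-power torsion
of $\Pic(Y)$. Since $\Pic^0(Y)$ is divisible, the torsion of $\pi_1^\ell(Y)^{ab}$ is
dual to the $\ell$-power torsion of $\NS(Y)$. So it suffices to treat $\NS(Y)$.

Let $n=\dim X\geq 1$, let $A$ be very ample on $X$, and put
$M=\omega_X\otimes A^{n+1}$. We use the same letters for the pullbacks to $Y$, where
$A$ is ample and globally generated. We claim that $M\otimes L$ is globally generated
for every numerically trivial line bundle $L$ on $Y$. If $p=0$, it is $0$-regular with
respect to $A$ by Kodaira vanishing. If $p>0$, the claim is a case of a theorem of
Keeler \cite{keeler}, and we recall the argument. The trace of the iterated Frobenius
makes $M\otimes L$ a quotient of
$\mathrm{Fr}^t_*\big(\omega_Y\otimes(A^{n+1}\otimes L)^{p^t}\big)$. For $t\gg0$ this
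sheaf is $0$-regular by Serre vanishing, because $A^{n+1-i}\otimes L$ is ample for
$i\le n$. In either case $0$-regularity implies global generation.

Next we bound $\dim H^0(Y,M^{2})$. Let $\mu$ be the degree of $M^{2}$ on $X$ with
respect to $A$, and fix $x\in X$. The divisor of a nonzero section on $Y$ pushes
forward to a divisor of degree $\nu\mu$ on $X$, whose multiplicity at $x$ is at most
$\nu\mu$. So the section cannot vanish to order $\mu+1$ at all $\nu$ points above $x$.
Therefore $\dim H^0(Y,M^2)\le\nu\binom{\mu+n}{n}$.

Let $Z$ be the set of square matrices of size $n+1$ with entries in $H^0(Y,M^2)$ whose
$2\times2$ minors vanish. It is defined by quadrics in an affine space of dimension at
most $c_X\nu$, where $c_X=(n+1)^2\binom{\mu+n}{n}$. Let $Z^0\subset Z$ be the open set
where the entries have no common zero on $Y$. By lemma~\ref{lemma:bezout}, $Z^0$ has
at most $2^{c_X\nu}$ components. On $Y\times Z^0$ the universal map
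$\OO^{\oplus(n+1)}\to(M^2)^{\oplus(n+1)}$ has constant rank one, so its image is a line
subbundle. The resulting map $Z^0(k)\to\NS(Y)$ is constant on each component.

Given a numerically trivial $L$, choose sections $s_0,\ldots,s_n$ generating
$M\otimes L$ and $t_0,\ldots,t_n$ generating $M\otimes L^{-1}$. The matrix $(t_is_j)$
lies in $Z^0$, and its image is isomorphic to $M\otimes L$. So the bundles $L$ fall
into at most $2^{c_X\nu}$ classes in $\NS(Y)$.
\end{proof}

The second estimate is group theoretic. For a finitely generated pro-$\ell$ group $P$,
write $P^{ab}$ as a product of $d(P)$ nontrivial procyclic groups, and let $t_j(P)$ be
the number of factors of order at most $\ell^j$.

\begin{prop}\label{prop:defect}
For each $j\ge1$ there is a constant $c_j$, depending only on $j$ and $\ell$, such that
$$t_j(P)\le c_j\,\big(d(P)-1-\RG(P)\big)$$
for every finitely generated pro-$\ell$ group $P$.
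\end{prop}

\begin{proof}
Put $d=d(P)$ and $\Delta=d-1-\RG(P)\ge0$. Choose generators $x_1,\ldots,x_d$ of $P$
which map to generators of the factors of $P^{ab}$.

For a finite $\F_\ell[P]$-module $M$, evaluation on the $x_i$ embeds the space of
cocycles $Z^1(P,M)$ in $M^d$. Let $\delta(M)$ be its codimension over $\F_\ell$. If
$Q=P/V$ is a finite quotient, Shapiro's lemma gives
$\dim Z^1(P,\F_\ell[Q])=d(V)+|Q|-1$. Thus
$$\delta(\F_\ell[Q])=|Q|(d-1)-(d(V)-1)\le|Q|\Delta .$$
If $M\subset M'$, then $Z^1(P,M)=M^d\cap Z^1(P,M')$, so $\delta(M)\le\delta(M')$. Every
finite $\F_\ell[Q]$-module $M$ embeds in $\F_\ell[Q]^{\dim M}$, and therefore
\begin{equation}\label{eq:delta}
\delta(M)\le|Q|\,(\dim_{\F_\ell}M)\,\Delta .
\end{equation}

Let $\cU_r$ be the group of upper unitriangular $r\times r$ matrices. Put
$n=\ell^j+1$ and $D=d\binom n2$, and let $\F$ be the field with $\ell^{j+1}$ elements.
Since $\cU_{r+1}(\F)=\F^r\rtimes\cU_r(\F)$, the lifts of a homomorphism
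$P\to\cU_r(\F)$ to $\cU_{r+1}(\F)$ correspond to the elements of $Z^1(P,\F^r)$. Applying
\eqref{eq:delta} for $r=1,\ldots,n-1$, we find that
\begin{equation}\label{eq:count}
|\Hom(P,\cU_n(\F))|\ge|\F|^D\ell^{-c_j\Delta},\qquad\text{where }
c_j=\sum_{r=1}^{n-1}r(j+1)\,|\cU_r(\F)| .
\end{equation}

Now consider $Z=\Hom(P,\cU_n(\overline\F_\ell))$ as a set of tuples
$(u_1,\ldots,u_d)$ in $\cU_n^d=\A^D$. The value of a pro-$\ell$ word on such a tuple is
obtained by substituting the matrices $u_i-1$ into its Magnus series in
$\F_\ell\langle\langle X_1,\ldots,X_d\rangle\rangle$. Monomials of degree at least $n$
vanish under this substitution. So $Z$ is defined by equations of degree at most
$n-1=\ell^j$. If $c$ is its codimension, lemma~\ref{lemma:bezout} gives
$|Z\cap\F^D|\le|\F|^D\ell^{-c}$. Comparing with \eqref{eq:count}, we get
$c\le c_j\Delta$.

Conjugation by $\mathrm{diag}(\lambda^{n-1},\ldots,\lambda,1)$ defines an action of the
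multiplicative group which preserves each component of $Z$, and which contracts $\A^D$
to the origin as $\lambda\to0$. So every component of $Z$ contains the origin. Let
$J$ be the nilpotent Jordan block of size $n$, and let $\cT\subset\cU_n$ be the
commutative subgroup of matrices $u=1+a_1J+\cdots+a_{n-1}J^{n-1}$. Then $\cT^d$ is a
linear subspace of $\A^D$. By the affine dimension theorem, $Z\cap\cT^d$ has codimension
at most $c$ in $\cT^d$.

On the other hand, $Z\cap\cT^d=\Hom(P^{ab},\cT)$, and
$u^{\ell^j}=1+a_1^{\ell^j}J^{n-1}$ for $u\in\cT$. So each $x_i$ whose image in $P^{ab}$
has order at most $\ell^j$ imposes the condition $a_1=0$ on $u_i$. Hence
$t_j(P)\le c\le c_j\Delta$.
\end{proof}

\begin{cor}\label{cor:betti}
Let $X$ be smooth and projective, and let $H$ be a quotient of $\pi_1^\Sigma(X)$ with
$\rho_\ell(H)>0$. Then there is a strictly decreasing chain of open normal subgroups
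$V_i\subset H$ whose preimages $U_i\subset\pi_1^\Sigma(X)$ satisfy
$$\liminf_i\, b(U_i)/[H:V_i]>0.$$
\end{cor}

\begin{proof}
Choose $\epsilon>0$ and an open normal $V_0$ such that $h^1(V)\ge\epsilon[H:V]$ for all
open normal subgroups $V$ of $H$ inside $V_0$. Put $V_{i+1}=V_i^\ell[V_i,V_i]$ and
$\nu_i=[H:V_i]$. The chain is strictly decreasing because $h^1(V_i)>0$. The groups
$P_i=(V_i)_\ell$ form the Frattini series of $P_0$, so they are a neighbourhood basis of
the identity in $P_0$. The sequence $(d(P_i)-1)/\nu_i$ is nonincreasing, with a limit
$\gamma\ge\epsilon$, and $\RG(P_i)=\gamma\nu_i$. Thus $d(P_i)-1-\RG(P_i)=o(\nu_i)$.

Fix $j$. By proposition~\ref{prop:defect}, $t_j(P_i)=o(\nu_i)$. So $P_i$, and hence
$U_i$, maps onto $(\Z/\ell^j)^{r_i}$, where $r_i=(\gamma+o(1))\nu_i$. By
proposition~\ref{prop:torsion}, an abelian quotient of $U_i$ killed by $\ell^j$ has
order at most $\ell^{jb(U_i)}2^{c_X\nu_i}$. Therefore
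$\liminf b(U_i)/\nu_i\ge\gamma-c_X/j$, which is positive for large $j$.
\end{proof}

\section{Groups of positive gradient}

Gromov \cite{gromov} showed that a K\"ahler group with positive first $L^2$-Betti
number is commensurable with the fundamental group of a curve, and extensions were
treated in \cite{abr}. In the theorem below, hypothesis (a) of \cite[thm 3.2]{arapura}
is allowed at any prime $\ell\neq p$, and the coproduct hypothesis is replaced by a growth
condition.

\begin{thm}\label{thm:gradient}
Let $X$ be a smooth projective variety, let $G=\pi_1^\Sigma(X)$, and let
$$1\to K\to G\to H\to1$$
be exact. Suppose that for some prime $\ell\in\Sigma$ different from $p$,
\begin{enumerate}
\item[(a)] $\Hom(K,\Q_\ell)$ is finite dimensional, and
\item[(b)] $\rho_\ell(H)>0$.
\end{enumerate}
Then for every sufficiently small open normal subgroup $V\subset H$, the corresponding
cover $Y\to X$ has a fibration $Y\to C$ over a curve of genus at least two, such that
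$\pi_1^\Sigma(Y)\to V$ factors through a map $\psi:\pi_1^\Sigma(C)\to V$. This map
induces an isomorphism $\pi_1^\ell(C)\cong V_\ell$. If $K$ is finitely generated, then
$\psi$ itself is an isomorphism.
\end{thm}

\begin{proof}
We first construct a map to an abelian variety which kills $K$. Take $V_i$ and $U_i$ as
in corollary~\ref{cor:betti}, and let $Y_i\to X$ be the corresponding covers. The images
of the restriction maps
$$H^1(Y_i,\Q_\ell)=\Hom(U_i,\Q_\ell)\to\Hom(K,\Q_\ell)$$
increase with $i$. By (a), they are constant from some index $i$ on. Fix this $i$, and
choose $j>i$ with $b(U_j)\ge b(U_i)+4$. Put $Q=U_i/U_j$ and
$\eta=\sum_{\sigma\in Q}(1-\sigma)\in\Z[Q]$. The kernel of $\eta$ on
$H^1(Y_j,\Q_\ell)$ is the space of invariants $H^1(Y_i,\Q_\ell)$, so its image $W$ has
dimension at least $4$. Restriction from $U_j$ to $K$ commutes with conjugation by $U_i$.
By the choice of $i$, its image is fixed pointwise by $U_i$. Therefore $W$ restricts to
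zero on $K$.

The group $Q$ also acts on $\Alb Y_j$ by group automorphisms. Let $B=\eta(\Alb Y_j)$,
and let $a:Y_j\to B$ be the Albanese map followed by $\eta$. Then $a^*$ identifies
$H^1(B,\Q_\ell)$ with $W$. So $q=\dim B\ge2$, and $U_j\to T_\ell B$ has open image and
kills $K$. After lifting $a$ through an isogeny, we have a surjection
$V_j\to T_\ell B$.

By (b) we have $\RG(H)>0$, and so $\RG(V_j)>0$. If $\dim a(Y_j)\ge2$, then
proposition~\ref{prop:covering} would give subgroups of index $m^{2q}$ in $V_j$ with
$O(m^{2q-2})$ generators, which is impossible. So $a(Y_j)$ is a curve. The Stein
factorization of $a$ is a fibration $f:Y_j\to C_j$. The genus of $C_j$ is at least
$q\geq 2$, because $\pi_1(C_j)$ maps onto $T_\ell B$. The image of $N_f$ in $V_j$ is
finitely generated and normal. It dies in $T_\ell B$, so it is not open, and by
lemma~\ref{lemma:normal} it is finite. Lemma~\ref{lemma:fibration}(i) now gives the
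fibration $Y\to C$ and the map $\psi$, for every sufficiently small $V\subset V_j$.

Write $\Pi=\pi_1^\Sigma(C)$, and let $g\ge2$ be the genus of $C$. By the Hurwitz formula,
\begin{equation}\label{eq:bcurve}
b(\Pi')=2+[\Pi:\Pi'](2g-2)
\end{equation}
for every open $\Pi'\subset\Pi$. So $\RG(\Pi)>0$, and likewise $\RG(\Pi_\ell)>0$. Since
$\pi_1^\Sigma(Y)\to\Pi$ is onto, the kernels of $\Pi\to V$ and of $\Pi_\ell\to V_\ell$
are the images of $K$ in $\Pi$ and in $\Pi_\ell$. Both have infinite index, because $V$
has open image in $T_\ell B$.

The kernel in $\Pi_\ell$ is therefore a free pro-$\ell$ group, and it has finite rank by
(a). By lemma~\ref{lemma:normal} it is finite, hence trivial.

Suppose finally that $K$ is finitely generated. The same lemma shows that
$E=\ker\psi$ is finite. Choose an open normal $\Pi'\subset\Pi$ with $\Pi'\cap E=1$. Then
$\Pi'E\cong\Pi'\times E$, so $b(\Pi'E)=b(\Pi')$, and \eqref{eq:bcurve} forces $E=1$.
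\end{proof}

\begin{cor}\label{cor:classification}
For $G\in\cP_\Sigma(k)$, we have $\rho_\ell(G)>0$ if and only if $G$ has an open subgroup
isomorphic to $\pi_1^\Sigma(C)$, with $C$ a smooth projective curve of genus at least
two. The number $\rho_\ell(G)$ is rational, and is the same for all $\ell\in\Sigma$
different from $p$.
\end{cor}

\begin{proof}
Apply the theorem with $K=1$. Conversely, if there is such a subgroup, of index $\nu$ and
genus $g$, then $\rho_\ell(G)=(2g-2)/\nu$ for every $\ell$ by the Hurwitz formula.
\end{proof}

Taking $\Sigma=\{\ell\}$ in the theorem gives the following.

\begin{cor}
Let $H=\pi_1^\ell(X)/K$, where $X$ is smooth and projective and $b(K)<\infty$; for
example, $H=\pi_1^\ell(X)$. Then $H$ has positive rank gradient if and only if it has an
open subgroup which is a pro-$\ell$ surface group of genus at least two.
\end{cor}

We also recover \cite[thm 3.2]{arapura}, now including $p=2$ and the full \'etale
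fundamental group. Coproducts are taken in the category of pro-$\Sigma$ groups.

\begin{cor}
Suppose that $H=G/K$, where $G\in\cP_\Sigma(k)$ and $K$ satisfies {\rm(a)}. Then no open
subgroup of $H$ is a coproduct of two nontrivial groups, unless both have order two. The
group $G$ itself is never a coproduct of two nontrivial groups.
\end{cor}

\begin{proof}
After passing to a cover, we may suppose that $H=H_1\amalg H_2$, with the factors
nontrivial and not both of order two. Let $V$ be open and normal of index $\nu$, and put
$\alpha_i=[H_i:H_i\cap V]$. By the Kurosh theorem \cite[9.1.9]{rz}, $V$ has a free factor
which is free of rank $1+\nu(1-1/\alpha_1-1/\alpha_2)$. For small $V$ this exceeds
$\nu/6$. So (b) holds, and $V_\ell$ is a surface group for small $V$. But $V_\ell$ also
has the form $R\amalg\Z_\ell$ as a pro-$\ell$ group. By Mayer--Vietoris
\cite[9.2.13]{rz}, a nonzero class in $H^1(V_\ell,\F_\ell)$ vanishing on $R$ has zero cup
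product with all of $H^1$. This contradicts Poincar\'e duality.

For $G$ it remains to exclude $\Z/2\amalg\Z/2$. This group has an open subgroup with
$b=1$, whereas $b$ is even on $\cP_\Sigma(k)$.
\end{proof}

Two questions are not settled here. Without (a), the isomorphisms in the theorem can
fail, since surface groups map onto free groups. One may still expect a factorization
through a curve, but in that generality we have proved only corollary~\ref{cor:betti}.
Also, when $H$ is not a pro-$\ell$ group, we do not know whether (b) can be weakened to
$\RG(H)>0$. The proof shows that it can if $b(U)$ is unbounded over the open subgroups
$U\supset K$ of $G$.

\section{Groups with few relations}

From now on $p\notin\Sigma$. A presentation of a pro-$\Sigma$ group with $d$ generators
and $r$ relations expresses it as the quotient of the free pro-$\Sigma$ group of finite
rank $d$ by the normal subgroup generated by $r$ elements. These elements need not lie in
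the discrete free group. The group has \emph{positive deficiency} if it has a presentation
with $r<d$, and it is a \emph{one relator group} if it has one with $r=1$.

By \cite{bm,kotschick}, the discrete one relator K\"ahler groups are $\Gamma_{0,m}=\Z/m$
and
$$\Gamma_{g,m}=\Gamma(g;m)=\langle x_1,y_1,\ldots,x_g,y_g\mid
([x_1,y_1]\cdots[x_g,y_g])^m\rangle,\qquad g\ge1,$$
where $m\ge1$. Kotschick also showed that K\"ahler groups of deficiency at least two are
orbifold surface groups. The following theorem includes deficiency one.

\begin{thm}\label{thm:1rel}
Let $\Sigma$ be a nonempty set of primes not containing $p$.
\begin{enumerate}
\item[(i)] The groups of positive deficiency in $\cP_\Sigma(k)$ are exactly the groups
$\Gamma(g;m_1,\ldots,m_s)_\Sigma$ with $g\ge1$.
\item[(ii)] The one relator groups in $\cP_\Sigma(k)$ are exactly the groups
$(\Gamma_{g,m})_\Sigma$ with $g\ge0$ and $m\ge1$.
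\end{enumerate}
\end{thm}

Suppose that $G$ has a presentation with $d$ generators and $r$ relations. By
Reidemeister--Schreier, an open subgroup $U$ of index $\nu$ has one with $1+\nu(d-1)$
generators and $\nu r$ relations. Abelianizing this presentation, and using its five term
exact sequence, we get
\begin{equation}\label{eq:def}
b(U)\ge1+\nu(d-r-1),\qquad h^1(U)-h^2(U)\ge1+\nu(d-r-1)
\end{equation}
for every $\ell\in\Sigma$.

The proof of the theorem rests on two lemmas. The first is a counterpart of a theorem of
Green and Lazarsfeld \cite{gl} on K\"ahler groups of deficiency at least two. To reach
deficiency one, we need the exact exponent $2q-2$ in proposition~\ref{prop:covering}.

\begin{lemma}\label{lemma:albanese}
If $X$ is smooth and projective and $G=\pi_1^\ell(X)$ has positive deficiency, then the
Albanese image of $X$ is a curve.
\end{lemma}

\begin{proof}
The image is not a point, because $b(G)\ge1$. Suppose that it has dimension at least two.
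Then we have a map $X\to B$ as in proposition~\ref{prop:covering}, with $q\ge2$. Put
$T=T_\ell B$, let $R$ be the kernel of $G\to T$, and let
$$\Lambda=\F_\ell[[T]]\cong\F_\ell[[\xi_1,\ldots,\xi_{2q}]].$$
This is a regular local ring, with maximal ideal $\fm=(\xi_1,\ldots,\xi_{2q})$.

After adding trivial relations, we may assume that $G$ has $d$ generators and $d-1$
relations. Fox derivatives give the beginning of a free resolution
$$\F_\ell[[G]]^{d-1}\to\F_\ell[[G]]^d\to\F_\ell[[G]]\to\F_\ell\to0 .$$
Taking $R$-coinvariants yields a complex $\Lambda^{d-1}\to\Lambda^d\to\Lambda$. Its middle
homology is $M=H_1(R,\F_\ell)$, and its last map has image $\fm$. So the cokernel $E$ of
the first map fits into an exact sequence of finitely generated $\Lambda$-modules
$$0\to M\to E\to\fm\to0 .$$

For $m$ a power of $\ell$, let $G_m\subset G$ be the preimage of $mT$. The Hochschild--Serre
sequence for $R\subset G_m$ contains
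$$H_2(mT,\F_\ell)\to M/(\xi_1^m,\ldots,\xi_{2q}^m)M\to H_1(G_m,\F_\ell).$$
The first term has dimension $\binom{2q}{2}$. The last has dimension $O(m^{2q-2})$ by
proposition~\ref{prop:covering}. The middle term maps onto $M/\fm^mM$. By the theory of the
Hilbert--Samuel polynomial, the support of $M$ has codimension at least two.

In particular $E$ has rank one. So $\Lambda^{d-1}\to\Lambda^d$ is injective, and $E$ has
projective dimension at most one. By the Auslander--Buchsbaum formula, the associated primes
of $E$ have height at most one. The same then holds for the submodule $M$, which forces
$M=0$. Thus $\fm\cong E$, and $\Lambda/\fm$ has projective dimension at most two. But its
projective dimension is $2q\ge4$, a contradiction.
\end{proof}

The second lemma is in the spirit of the results of \cite{gjpz} on normal subgroups of
profinite groups of positive deficiency.

\begin{lemma}\label{lemma:kernel}
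Let $G$ be a pro-$\Sigma$ group of positive deficiency. Let $N$ be a finitely generated
normal subgroup with $G/N\cong\Gamma(g;m_1,\ldots,m_s)_\Sigma$ and $g\ge1$. Then $N=1$.
\end{lemma}

\begin{proof}
Suppose that $N\ne1$. Choose an open normal subgroup $U_0\subset G$ which does not contain
$N$, and whose image in $G/N$ is a surface group. Choose $x\in N$ whose image in $G/U_0$ has
prime order, and let $\ell\in\Sigma$ now denote this prime. Put $U_1=\langle x\rangle U_0$
and $N_1=N\cap U_1$. Then $N_1$ is finitely generated and maps onto $U_1/U_0\cong\Z/\ell$.
So $W=H^1(N_1,\F_\ell)$ has finite dimension $w\ge1$. Let $U$ be the kernel of the action of
$U_1$ on $W$. It is open and contains $N_1$. The groups $U_0$ and $U_1$ have the same image
in $G/N$, so $\Pi=U/N_1$ is a surface group, of some genus $g'\ge1$.

Consider the Hochschild--Serre spectral sequence of $N_1\subset U$ with coefficients in
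$\F_\ell$. Let $\epsilon$ be the rank of the transgression $W\to H^2(\Pi,\F_\ell)$. Since
$H^3(\Pi,\F_\ell)=0$, the term $E_2^{1,1}=H^1(\Pi,\F_\ell)\otimes W$ survives. Hence
$$h^1(U)=2g'+w-\epsilon,\qquad h^2(U)\ge1-\epsilon+2g'w .$$
So $h^2(U)-h^1(U)\ge(2g'-1)(w-1)\ge0$, which contradicts \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:1rel}]
Suppose that $G=\pi_1^\Sigma(X)$ has positive deficiency. Then so does the pro-$\ell$ group
$G_\ell$. By lemma~\ref{lemma:albanese}, the Stein factorization of the Albanese map is a
fibration $f:X\to C$ over a curve of genus $g\ge1$. Let $N$ be the image of $N_f$ in $G$. By
lemma~\ref{lemma:fibration}(ii), $G/N\cong\Gamma(g;m_1,\ldots,m_s)_\Sigma$. By
lemma~\ref{lemma:kernel}, $N=1$.

Next suppose that $G=\pi_1^\Sigma(X)$ has $d$ generators and one relation. If $d\le1$, then
$G$ is procyclic. Since $b(G)$ is even, each $G_\ell$ is finite, and it is dual to the
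$\ell$-power torsion of the finitely generated group $\NS(X)$. So $G$ is finite cyclic.

If $d\ge2$, we have just seen that $G\cong\Gamma(g;m_1,\ldots,m_s)_\Sigma$ with $g\ge1$. We
take each $m_i>1$ to be a product of primes in $\Sigma$, and we must show that $s\le1$. Let
$U$ be the kernel of a surjection $G\to\Z/\ell$ which kills all the $z_i$. It is the
completed group of an unbranched cover of the orbifold, so $b(U)=2+\ell(2g-2)$. By
\eqref{eq:def}, $b(U)\ge1+\ell(d-2)$. Thus $\ell(d-2g)\le1$, which means that $d\le2g$. Now
apply Schreier's inequality to the surface subgroup in \eqref{eq:hurwitz}. It gives
$$2+|Q|\Big(2g-2+\sum(1-1/m_i)\Big)=2g'\le1+|Q|(2g-1).$$
So $\sum(1-1/m_i)<1$. Every term is at least $1/2$, and therefore $s\le1$.

It remains to see that all the listed groups occur; their defining presentations have the
required form. For every finite group $Q$, there is a simply connected smooth projective
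variety $Z$ over $k$ with a free $Q$-action \cite[prop 15]{serreT}. The quotients $Z/Q$
realize the finite cyclic groups. For $g\ge1$, take $Q$ as in \eqref{eq:hurwitz}. Choose a
curve $C$ of genus $g$ with $s$ marked points. By \cite[XIII 2.12]{sga1}, there is a Galois
cover $C'\to C$ with group $Q$ which has ramification indices $m_1,\ldots,m_s$ at these
points and is \'etale elsewhere. Then $X=(C'\times Z)/Q$ is smooth and projective. The
fibration $X\to C$ has general fibre $Z$, and its multiple fibres have multiplicities
$m_1,\ldots,m_s$. By lemma~\ref{lemma:fibration}(ii),
$\pi_1^\Sigma(X)\cong\Gamma(g;m_1,\ldots,m_s)_\Sigma$.
\end{proof}

This identifies the exceptional set of primes in \cite[thm 4.1]{arapura}.

\begin{cor}
If $G\in\cP(p)$ is the prime to $p$ completion of a discrete one relator group, then $G$ is
the prime to $p$ completion of some $\Gamma_{g,m}$. For $\ell\ne p$, the group $G_\ell$ is a
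surface group if and only if $\ell\nmid m$.
\end{cor}

\begin{proof}
The first statement is a case of (ii). If $\ell\nmid m$, then
$G_\ell=(\Gamma_{g,1})_\ell$. If $\ell\mid m$, then $G_\ell$ has torsion: this is clear for
$g=0$, and for $g\ge1$ the element $z_1$ survives in a Heisenberg quotient. Surface groups
are torsion free.
\end{proof}

\begin{cor}
For $\ell\ne p$, an infinite finitely generated Demushkin pro-$\ell$ group is the pro-$\ell$
fundamental group of a smooth projective variety over $k$ if and only if it is a surface
group.
\end{cor}

\begin{proof}
Such a group is torsion free and has one relation \cite[I \S4.5]{serreG}. Apply (ii) with
$\Sigma=\{\ell\}$.
\end{proof}

\end{document}
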